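# Sharp Bounds on Intermediate Scales in SUSY $SO(10)$ Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far below the unification scale $SU(2)_R$ and $SU(4)_{PS}$ can survive in supersymmetric $SO(10)$ theories with a renormalizable see-saw mechanism. The answer is a single inequality. It holds for any Higgs representations, any superpotential, any number of breaking steps and any pattern of thresholds, and explicit models saturate it. To logarithmic accuracy, the lowest possible scale is about $10^{14}$ GeV for the Pati-Salam group and about $10^{11}$ GeV for $SU(2)_L\times U(1)_R\times SU(4)_{PS}$. If all intermediate particles share one mass scale, the least possible shift of the beta functions is exactly 30 and 14 for these groups, and 4 for $SU(2)_L\times SU(2)_R\times SU(3)_C\times U(1)_{B-L}$.

---

Neutrino oscillations point to a mass scale which the Standard Model (SM) does not contain. The see-saw mechanism [1] turns a Dirac mass of 7–70 GeV into a neutrino mass of 0.05 eV if the right-handed neutrino weighs $10^{12}$–$10^{14}$ GeV. In an $SO(10)$ grand unified theory this Majorana mass can come from a renormalizable coupling to a $\overline{\bf 126}$ Higgs.

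The gauge couplings of the Minimal Supersymmetric Standard Model (MSSM), however, meet near $10^{16}$ GeV without any new scale [2]. Which subgroups of $SO(10)$ can then stay unbroken down to the see-saw scale?

Bando, Sato and Takahashi [3] searched at one loop through the multiplets contained in representations up to **210**, all placed at one intermediate scale. They concluded that groups containing $SU(4)_{PS}$ are excluded, and gave two minimal left-right spectra. Sato [4] noticed that these need a further triplet and built a complete model. Such "sliding" scales were studied again in ref. [5], and Arbeláez et al. [6] listed thousands of sets of beta functions from representations up to **126**, without constructing the vacua. Perturbativity bounds on the intermediate scale have been derived for particular Higgs sectors [7, 8]. It is also known from particular superpotentials that doubly charged and colour-sextet fields tend to lie far below the breaking scale [9, 10], unless further multiplets are added [9, 11]. None of these results says how low the scales can be when the Higgs sector is arbitrary.

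Here we answer that question. The main step is to turn the observation of refs. [9–11] into an inequality for mass determinants which every superpotential obeys. We begin with the assumptions and constraints, and then derive the bound. After that we give its consequences and models which attain it, and solve the single-threshold problem of ref. [3] for all representations. We close with a summary.

The intermediate groups of interest are

$$
\begin{aligned}
{\rm I.}\quad & G_{224}=SU(2)_L\times SU(2)_R\times SU(4)_{PS},\\
{\rm II.}\quad & G_{2231}=SU(2)_L\times SU(2)_R\times SU(3)_C\times U(1)_{B-L},\\
{\rm III.}\quad & G_{214}=SU(2)_L\times U(1)_R\times SU(4)_{PS}.
\end{aligned}\tag{1}
$$

To treat all chains through them together, let $m_R$ be the mass of $W_R^\pm$ and $m_C$ that of the leptoquark gauge bosons of $SU(4)_{PS}$. With $M_U$ the unification scale, we define

$$
t_R=\ln\frac{M_U}{m_R},\qquad t_C=\ln\frac{M_U}{m_C},\qquad t_m=\min(t_R,t_C).\tag{2}
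$$

The rank may be reduced at a still lower scale.

Our first assumption concerns the fields. There is an unbroken matter parity. The odd fields are three **16**'s plus any self-conjugate representation. The even fields $\phi$, which we call Higgs fields, form any self-conjugate representation. Their superpotential $W$ may be renormalizable or not. It has a supersymmetric vacuum with the SM group, in which all charged particles outside the MSSM are heavier than the superpartners.

The second assumption fixes the size of the couplings. We take $M_U$ to be the largest mass in the theory and use it as the unit of mass. The $(2,2,6)$ gauge bosons have masses of this order, and the gauge coupling $g_U$ is $O(1)$. The third and fourth derivatives of $W$ have norms at most $O(1)$ for $|\phi|\le|\langle\phi\rangle|$. Arbitrarily small parameters and arbitrary fine tunings are allowed. Planck-suppressed corrections to the gauge kinetic term are neglected.

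The third assumption is that $B-L$ is broken by two or more units. Let $z=T_{3R}\langle\phi\rangle$, and let $z'$ be its part with $|T_{3R}|\ge1$. We require

$$
|z|\lesssim|z'|.\tag{3}
$$

This holds if the $\overline{\bf 126}$ has a vacuum expectation value (VEV) of the order of the $B-L$ breaking scale, as in ref. [3], even when spinors also have VEVs. It also holds whenever matter parity is a remnant of the gauge group, since then $z=z'$.

Below, $\lesssim$ hides a factor, and $c$ denotes a constant, which depend only on the $O(1)$ numbers in these assumptions. They do not depend on the number or the size of the multiplets.

From ref. [3] we keep two phenomenological constraints.

1. Proton stability requires $M_U\ge10^{16}$ GeV.
2. Perturbativity requires $\alpha_U^{-1}\ge5$.

We now write the unification conditions. Let $M_0$ and $\alpha_0$ be the unification scale and coupling of the pure MSSM, and put $u=\ln(M_U/M_0)$. At one loop the low-energy couplings are reproduced if

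$$
2\pi(\alpha_0^{-1}-\alpha_U^{-1})=b_iu+\delta_i,\qquad (b_Y,b_L,b_C)=(\tfrac{33}{5},1,-3),\tag{4}
$$

$$
\delta_i=\sum_{\rm chiral}T_i\ln\frac{M_U}{m}-2\sum_{\rm vector}T_i\ln\frac{M_U}{m}.\tag{5}
$$

The sums run over the massive supermultiplets, and $T_i$ is the Dynkin index. We use the inputs of ref. [3],

$$
M_0=10^{16.3}\ {\rm GeV},\qquad \alpha_0^{-1}=25.7.\tag{6}
$$

For a complex SM representation $r$, the Higgs fields in $r$ and $\bar r$ have a square mass matrix $M_r$. Let $D_r$ be the product of its nonzero singular values, and let $S_r=\frac65Y^2\dim r$ be the hypercharge index of one pair. No chiral term in eq. (5) is negative. Hence, for any set of distinct pairs $r+\bar r$,

$$
\delta_Y\ge\sum_rS_r\ln\frac1{D_r}-\frac{12}5t_R-\frac{16}5t_C-c.\tag{7}
$$

Our task is to bound the $D_r$ from above.

Let $G$ be any of the groups (1). It serves only to organize the fields and need not be a stage of the actual breaking. Write $\langle\phi\rangle=\phi_0+\varphi$, where $\phi_0$ is the projection onto the $G$ singlets, and put $v=|\varphi|$. Then

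$$
v\lesssim\max(m_R,m_C)\ \ ({\rm I}),\qquad v\lesssim m_R\ \ ({\rm II}),\qquad v\lesssim m_C\ \ ({\rm III}).\tag{8}
$$

Indeed, $m_R^2$ and $m_C^2$ are proportional to $\sum|T\langle\phi\rangle|^2$, summed over the corresponding generators. Each irreducible component $x$ of $\langle\phi\rangle$ with definite $T_{3R}=n$ contributes separately. Being an SM singlet, $x$ has weight $n$ under $SU(2)_R$ and also under each $SU(2)\subset SU(4)_{PS}$ which mixes the lepton with one colour. For $n\ne0$ its contribution is therefore at least $|n||x|^2\ge\frac12|x|^2$. For $n=0$ it is the full Casimir invariant times $|x|^2$. This proves eq. (8).

Let $M=W''(\langle\phi\rangle)$ be the mass matrix and $\hat M=W''(\phi_0)$. The latter is $G$ invariant, and $\|M-\hat M\|\lesssim v$. By a *type* $\rho$ we mean an irreducible representation of $G$ together with its conjugate. The matrix $\hat M$ does not mix different types. Let $\mu_\rho$ be its smallest singular value on the fields of type $\rho$. By Schur's lemma and self-conjugacy, $|\hat Mx|=\mu_\rho|x|$ on a whole multiplet of this type and on a conjugate one.

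Gauge invariance and $W'(\langle\phi\rangle)=0$ give $Mz=0$. With eq. (3) we obtain

$$
\sum_\rho\mu_\rho^2|z'_\rho|^2\le|\hat Mz|^2\lesssim v^2|z'|^2 .
$$

Thus some type occurring in $z'$, which we call $\Delta$, satisfies

$$
\mu_\Delta\lesssim v.\tag{9}
$$

This type contains an SM singlet with $n\ge1$. For $G=G_{224}$, apply to it the lowering operator of $SU(2)_R$ $i$ times and the lepton-to-quark generators $j$ times. Since $n\ge1$, the result is nonzero for $i,j\le2$. These generators commute, so the states form an $SU(2)_L$ singlet $r_{ij}$ with $j$ symmetric colour indices and $Y=\frac23j-i$:

| $ij$ | 10 | 20 | 01 | 02 | 11 | 21 | 12 | 22 |
|---|---|---|---|---|---|---|---|---|
| colour | 1 | 1 | 3 | 6 | 3 | 3 | 6 | 6 |
| $Y$ | −1 | −2 | 2/3 | 4/3 | −1/3 | −4/3 | 1/3 | −2/3 |
| $S_r$ | 6/5 | 24/5 | 8/5 | 64/5 | 2/5 | 32/5 | 4/5 | 16/5 |

For $G_{2231}$ the same argument gives $r_{10}$ and $r_{20}$, and for $G_{214}$ it gives $r_{01}$ and $r_{02}$.

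The mass matrices of $r_{10}$ and $r_{01}$ each have exactly one zero singular value, the Goldstone mode. The other six have none. All singular values are at most 1. Equations (8) and (9) for $G_{224}$ therefore give

$$
D_{11},\ D_{21},\ D_{12},\ D_{22}\lesssim\max(m_R,m_C).\tag{10}
$$

The remaining four determinants obey a stronger, joint bound. Take $G=G_{2231}$ with $(r,r')=(r_{10},r_{20})$, or $G=G_{214}$ with $(r,r')=(r_{01},r_{02})$. Split $\varphi=\varphi_\Delta+\varphi'$, where $\varphi_\Delta$ contains all components of type $\Delta$, and set $w=\max(v^2,|\varphi'|)\lesssim v$. We claim that

$$
D_r\lesssim\frac{v^2}{w},\qquad D_{r'}\lesssim w.\tag{11}
$$

In words, lifting $r'$ requires the VEV of a second multiplet, and that multiplet must then be light itself.

Since $W'(\phi_0)$ is a $G$ singlet, the non-singlet part of the F-term equation reads

$$
\hat M\varphi+\tfrac12\hat Y(\varphi,\varphi)=O(v^3),\qquad \hat Y=W'''(\phi_0).\tag{12}
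$$

The first bound in (11) is trivial if $w=v^2$, so let $w=|\varphi'|$. Equation (12) gives $|\hat M\varphi'|\lesssim v^2$. Hence some type $\rho\ne\Delta$ occurring in $\varphi'$ has $\mu_\rho\lesssim v^2/w$. This type contains an SM singlet which is not $G$ invariant, and the charged generators map that singlet onto a copy of $r$ or $\bar r$. We thus have two orthogonal copies of $r$, one of type $\rho$ and one of type $\Delta$. On their span $|Mx|\lesssim(v^2/w)|x|$, because $v\lesssim v^2/w$. By the min-max principle $M_r$ has two singular values $\lesssim v^2/w$. Only one of them vanishes, which proves the first bound.

For the second bound, note that fields of type $\Delta$ have charges $\pm q\ne0$ under the $U(1)$ factor of $G$. So $\hat Y$ cannot couple three of them. The part of eq. (12) of type $\Delta$ then gives $|\hat M\varphi_\Delta|\lesssim vw$. If $|\varphi'|\le v/2$, we have $|\varphi_\Delta|\ge v/2$ and hence $\mu_\Delta\lesssim w$. If $|\varphi'|>v/2$, the same conclusion follows from eq. (9).

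Choose as the first basis vectors for $M_{r'}$ the copies $e,\bar e$ of $r',\bar r'$ in the multiplets which realize $\mu_\Delta$. The first row $p$ and the first column $q$ have norms $\lesssim v$. The corner element is

$$
M(e,\bar e)=\hat M(e,\bar e)+\hat Y(\varphi',e,\bar e)+O(v^2)=O(w).
$$

The remaining block $B$ has $\|B\|\le1$, so its determinant and its adjugate are bounded by 1. Expanding the determinant along the first row and column gives

$$
D_{r'}\le|M(e,\bar e)|+|p||q|\lesssim w+v^2\lesssim w .
$$

This completes the proof of eq. (11).

It follows that $D_rD_{r'}\lesssim v^2$ and $D_{r'}\lesssim v$. Since $S_{r'}>S_r$,

$$
\begin{aligned}
S_r\ln\frac1{D_r}+S_{r'}\ln\frac1{D_{r'}}
&=S_r\ln\frac1{D_rD_{r'}}+(S_{r'}-S_r)\ln\frac1{D_{r'}}\\
&\ge(S_r+S_{r'})\ln\frac1v-c .
\end{aligned}\tag{13}
$$

By eq. (8) this is at least $6t_R-c$ for $G_{2231}$ and $\frac{72}5t_C-c$ for $G_{214}$. The four representations in eq. (10) add $\frac{54}5t_m$. Inserting these in eqs. (7) and (4), we reach the main inequality,

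$$
\boxed{\;2\pi(\alpha_0^{-1}-\alpha_U^{-1})\ \ge\ \frac{33}5u+\frac{18}5t_R+\frac{56}5t_C+\frac{54}5\min(t_R,t_C)-c\;}\tag{14}
$$

Only the hypercharge coupling was used. Further chiral thresholds, at any scale up to $M_U$, can only strengthen the bound. The constant $c$ amounts to an $O(1)$ factor in the intermediate masses.

The inequality also extends beyond one loop. Holomorphic gauge couplings run and match at one loop to all orders of perturbation theory. The physical hypercharge coupling differs from the holomorphic one only through the wave-function factors $Z_f$ of the light fields: $2\pi/\alpha_Y=2\pi/\alpha_Y^{\rm hol}-\sum_fT_Y(f)\ln Z_f$ [12]. Normalize all fields at $M_U$, and let $m_R$ and $m_C$ be the tree-level masses in that normalization. In the scheme of ref. [12], eq. (14) then holds to all orders after the replacement

$$
2\pi\alpha_0^{-1}\ \to\ 2\pi\alpha_Y^{-1}(\mu)-\frac{33}5\ln\frac{M_0}{\mu}+\sum_{f\in{\rm MSSM}}T_Y(f)\ln Z_f(\mu),\tag{15}
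$$

where $\mu$ lies just above the superpartners. The $Z$ factors of the large Higgs multiplets do not appear.

We come to the results. All numbers below are one-loop values with $c$ dropped, which is the accuracy of refs. [3, 6]. For a single intermediate group broken at $M_R$, the last three logarithms in eq. (14) combine to $k\ln(M_U/M_R)$:

| group | $k$ | largest $\alpha_U^{-1}$ for $M_R=10^{12}$ GeV, $M_U=M_0$ | lowest $M_R$ for $M_U=M_0$ | lowest $M_R$ for $M_U=10^{16}$ GeV |
|---|---|---|---|---|
| I. $G_{224}$ | 128/5 | negative | $10^{14.1}$ GeV | $10^{13.7}$ GeV |
| II. $G_{2231}$ | 18/5 | 20.0 | no bound | no bound |
| III. $G_{214}$ | 56/5 | 8.1 | $10^{11.3}$ GeV | $10^{10.8}$ GeV |

A larger $M_U$ tightens these limits. Longer chains are covered as well. For example, $m_R=10^{12}$ GeV requires $m_C\ge10^{14.0}$ GeV.

No coefficient in eq. (14) can be improved. To show this we take the $G_{224}$ multiplets $\Delta(1,3,10)$, $\bar\Delta(1,3,\overline{10})$, $\Omega(1,3,1)$ and $A(1,1,15)$, which are familiar from refs. [9–11], with

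$$
W=\bar\Delta(m+\Omega+A)\Delta-\frac{m_\Omega}2{\rm tr}\,\Omega^2-\frac{m_A}2{\rm tr}A^2-\frac\lambda3{\rm tr}A^3.\tag{16}
$$

Here $\Omega$ and $A$ are traceless matrices acting on $\Delta$ as generators. We add the MSSM bidoublet $(2,2,1)$ and some triplets $(3,1,1)$ with masses $m_T$.

Choose any positive $\sigma\lesssim\omega,a\lesssim1$ and any $m_8\lesssim a$. Give the SM singlets of $\Delta$ and $\bar\Delta$ the common VEV $\sigma$, and set $\Omega=\omega\,{\rm diag}(1,-1)$ and $A=a\,{\rm diag}(-1,-1,-1,3)$. The D terms vanish, and $m_R\sim\omega$, $m_C\sim a$. On these fields

$$
W=\sigma^2(m+2\omega+6a)-m_\Omega\omega^2-6m_Aa^2-8\lambda a^3 .
$$

We fix the four parameters by

$$
m=-2\omega-6a,\qquad m_\Omega=\frac{\sigma^2}{\omega},\qquad m_A+2\lambda a=\frac{\sigma^2}{2a},\qquad m_A-2\lambda a=m_8.\tag{17}
$$

The first three equations are the F-term conditions. The last makes $m_8$ the mass of the colour octet in $A$. All four parameters are at most $O(1)$, and the right-handed neutrinos obtain masses of order $\sigma$.

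The component $r_{ij}$ of $\Delta$ has the mass term $-(2i\omega+4ja)$. Only $r_{10}$ and $r_{01}$ mix with $\Omega$ and $A$:

$$
M_{10}=\begin{pmatrix}-2\omega&\sqrt2\sigma\\ \sqrt2\sigma&-\sigma^2/\omega\end{pmatrix},\qquad
M_{01}=\begin{pmatrix}-4a&\sqrt2\sigma\\ \sqrt2\sigma&-\sigma^2/2a\end{pmatrix}.\tag{18}
$$

Each matrix has one Goldstone mode, and the nonzero masses are of order $\omega$ and $a$. The mass determinant of the three physical singlets is proportional to $\sigma^2(3\sigma^2/2a+3\sigma^2/\omega-m_8)$, which is generically nonzero. Up to constants, eq. (5) gives

$$
\begin{aligned}
\delta_Y&=\tfrac{18}5t_R+\tfrac{56}5t_C+\tfrac{54}5t_m,\\
\delta_L&=2\sum\ln(M_U/m_T),\\
\delta_C&=4t_C+12t_m+3\ln(M_U/m_8).
\end{aligned}\tag{19}
$$

Thus eq. (14) is saturated for all $t_R$ and $t_C$. As in ref. [13], the octet and the triplets adjust the other two couplings without affecting hypercharge. All three conditions (4) hold when

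$$
\ln\frac{M_U}{m_8}=\frac65t_R+\frac{12}5t_C-\frac25t_m+\frac{16}5u,\qquad \delta_L=\delta_Y+\frac{28}5u.\tag{20}
$$

For the allowed numerical entries of the table this gives $10^4\ {\rm GeV}<m_8<m_C$, so they are attained.

In particular $G_{214}$ can survive to $10^{12}$ GeV, with $M_U=M_0$ and $\alpha_U^{-1}\simeq8$. This takes six triplets at $2\times10^{12}$ GeV and one octet at $10^6$ GeV. No Higgs colour triplet with $Y=\pm\frac13$ is light. The search of ref. [3], which forbade coloured Higgs fields mediating proton decay and allowed no threshold below $M_R$, found no solution below $10^{14}$ GeV.

These models extend to complete $SO(10)$ theories, with non-renormalizable terms and tuned coefficients. Take a four-form $\Phi$, the **210**, with the VEV $\Phi_0=e_7\wedge e_8\wedge e_9\wedge e_{10}$, which leaves $G_{224}$ unbroken. Its orbit is defined by the Plücker relations $Q\equiv\Phi_{abc[d}\Phi_{efgh]}=0$ and by $\Phi\cdot\Phi=1$. Therefore

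$$
W_0=Q\cdot Q+(\Phi\cdot\Phi-1)^2
$$

gives mass to every component $\eta$ of $\Phi$ normal to the orbit.

Let $P$ be a polynomial with $P(h)=1/h$ at the nonzero eigenvalues of $W_0''(\Phi_0)$. The covariant polynomial $\tilde\Phi=\Phi-P(W_0'')W_0'$ equals $\Phi_0+O(\eta^2)$ at $\Phi=\Phi_0+\eta$. Put each light multiplet in its own **10**, **45**, **126** or $\overline{\bf 126}$. Within these representations the $G_{224}$ components are distinguished by the Casimir operators of $SU(2)_L$ and $SU(2)_R$, so their projectors can be written as polynomials in $\tilde\Phi$.

Now write eq. (16) with the projected fields and with ${\rm tr}A^3\propto\epsilon\tilde\Phi AAA$. Add $W_0$, and add mass terms of order $M_U$ for the complementary components. No term is linear in a heavy field, so the vacuum and the light spectrum found above are preserved.

Next we return to the setting of ref. [3]. There is one intermediate group, and the Higgs doublets come from a bidoublet. Every other charged particle outside the MSSM has a mass of order $M_R$ or $M_U$, however small $M_R/M_U$ is. Let $b_i'$ be the beta functions between these scales. Then $\delta_i=(b_i'-b_i)\ln(M_U/M_R)$, and eq. (4) becomes

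$$
b_i'=\kappa(b_i+N),\qquad \kappa=\frac{\ln(M_0/M_R)}{\ln(M_U/M_R)},\qquad \alpha_U^{-1}=\alpha_0^{-1}-\frac N{2\pi}\ln\frac{M_0}{M_R}.\tag{21}
$$

This parametrizes the condition $5b'_Y-12b'_L+7b'_C=0$ of ref. [3]; see also ref. [14].

The massive fields form a real representation of the SM group, so $b_L'$, $b_C'$ and $4\kappa=b'_L-b'_C$ are integers. For $M_R<10^{14.8}$ GeV, constraint 1 gives $\kappa<5/4$, and hence $\kappa\le1$. In this range the least values of $N$, over all representations and superpotentials, are

$$
N_{\min}=30\ \ ({\rm I}),\qquad 4\ \ ({\rm II}),\qquad 14\ \ ({\rm III}).\tag{22}
$$

In case II, our bound on $\delta_Y$ gives $b'_Y\ge51/5$. If $\kappa=1$, then $N=b'_L-1$ is an integer not less than $18/5$. If $\kappa\le3/4$, then $N\ge7$. Thus $N\ge4$.

In cases I and III we use $b'_R=\frac53b'_Y-\frac23b'_C=\kappa(13+N)$, so that $N\ge b'_R-13$. By eq. (9) a pair of type $\Delta$ is light, and its $SU(4)$ dimension is at least $1+3+6=10$. In case III the families, the doublets and this pair give $b'_R\ge6+1+20$. Thus $N\ge14$.

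In case I the same count, with the gauge contribution, gives $b'_R\ge-6+6+1+40=41$. If $b'_R\ge43$ we have $N\ge30$, so suppose $b'_R<43$. Every $SU(2)_L$-singlet multiplet with $SU(2)_R$ charge contributes at least 2 to $b'_R$, because $(1,2,1)$ occurs in no $SO(10)$ representation. One pair $(1,3,10)+{\rm c.c.}$ is then the only light Higgs of this kind.

All other such types are heavy, and eq. (12) limits their VEVs to $O(M_R^2/M_U)$. Equation (11) for $G_{2231}$ now gives $D_{20}\lesssim(M_R/M_U)^2$, so a second pair $r_{20}$ has mass of order $M_R$. It must lie in an $SU(2)_R$ singlet, and so has $|B-L|=4$. An $SU(4)$ representation with such a colour singlet contains all weights of the **35** or of its conjugate, whose index is 28. Hence $b'_C\ge-12+6+18+28=40$ and $N\ge43$. In either case $N\ge30$.

The values (22) are attained by the model (16) with $\sigma\sim m_8\sim M_R$. We add triplets $(3,1,1)$ and sextets $(1,1,6)$ of mass $M_R$, which need not couple to quarks and leptons. Each triplet shifts $(b'_Y,b'_L,b'_C)$ by $(0,2,0)$, and each sextet by $(\frac25,0,1)$.

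| | VEVs | $b'_i-b_i$ from eq. (16) | triplets | sextets | $N$ |
|---|---|---|---|---|---|
| Solution I | $\omega\sim a\sim M_R$ | $(128/5,\,0,\,19)$ | 15 | 11 | 30 |
| Solution II | $\omega\sim M_R,\ a\sim M_U$ | $(18/5,\,0,\,3)$ | 2 | 1 | 4 |
| Solution III | $\omega\sim M_U,\ a\sim M_R$ | $(56/5,\,0,\,7)$ | 7 | 7 | 14 |

All three have $M_U=M_0$. Each further **10** of mass $M_R$ raises $N$ by one, so every integer above the minimum also occurs. With a single threshold, constraint 2 can therefore be met exactly when $M_R\ge10^{14.4}$ GeV in case I and $M_R\ge10^{12.3}$ GeV in case III.

Solution II gives $\alpha_U^{-1}=19.4$ at $M_R=10^{12}$ GeV. Its beta functions appear in the list of ref. [6], while the model of ref. [4] has $N=5$. The two solutions of ref. [3] have $N=3$, for which eq. (21) gives $\alpha_U^{-1}=21.0$ rather than the 19.0 printed there. By eq. (11) they contain a doubly charged pair of mass $\lesssim M_R^2/M_U$ for every superpotential, in agreement with refs. [4, 9].

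The third assumption cannot be dropped. Break $G_{224}$ by $(1,2,4)+{\rm c.c.}$, with a singlet and a sextet as in ref. [15], and add four massive $(1,3,1)$. Then $(b'_L,b'_R,b'_C)=(1,13,-3)$, so $N=0$ and $M_R$ is unrestricted. Low Pati-Salam scales are also found in ref. [6].

To summarize, in a SUSY $SO(10)$ theory with a renormalizable see-saw mechanism or a gauged matter parity, the masses of the $SU(2)_R$ and $SU(4)_{PS}$ gauge bosons obey eq. (14), and this bound is the best possible. The exclusion of $G_{224}$ at $10^{12}$ GeV holds whatever the Higgs sector and its thresholds. The exclusion of $G_{214}$ does not, since one light octet removes it. The saturating models are tuned, and we have not addressed their fermion masses, dimension-five proton decay or cosmology. The quoted scales hold up to $O(1)$ factors, and two-loop corrections to them may be sizable near $\alpha_U^{-1}=5$.
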